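# Sharp Gelfand–Shilov regularity for semilinear pseudodifferential equations of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappiello, Pilipović and Prangoski proved that $H^s$ solutions ($s>d/2$) of an infinite-order elliptic equation $Au=f+F[u]$ lie in the Gelfand–Shilov space $\mathcal S^*$ of the datum when $F$ is a polynomial in $u$. For power series their theorem loses regularity. We prove that there is no loss. The nonlinearity need only be ultradifferentiable of class $*$, and it may involve $\bar u$, derivatives and pseudodifferential operators. Boundedness replaces the Sobolev hypothesis, the symbol may grow arbitrarily slowly, and quasianalytic and analytic classes are allowed. We also find the exact threshold for the growth of the coefficients of $F$.

## 1. Introduction

A positive sequence $M=(M_p)$ is *admissible* if $M_0=M_1=1$, the sequence $M_p/p!$ is log-convex, and $M_{p+q}\le c_0H^{p+q}M_pM_q$. Examples are $p!^s$ with $s\ge1$. Put
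$$M(t)=\sup_p\log(t^p/M_p),\qquad E_M(t)=\sum_p t^p/M_p .$$
Write $c\subset M$ if $c_p\le Ch^pM_p$ for some $C,h$. Write $c\prec M$ if this holds for every $h>0$ with $C=C_h$.

A sequence $c$ is *of class $*$* if $c\subset M$ (Roumieu case, $*=\{M\}$), respectively $c\prec M$ (Beurling case, $*=(M)$). The space $\mathcal S^*(\mathbb R^d)$ consists of the smooth $f$ for which $\max_{|\alpha|+|\beta|=p}\|x^\alpha\partial^\beta f\|_\infty$ is of class $*$. Points of $\mathbb R^{2d}$ are written $w=(x,\xi)$ and $z=(y,\eta)$.

### 1.1. Known results

Cappiello, Pilipović and Prangoski [CPP, Theorem 2.2 of the arXiv version] work with admissible non-quasianalytic sequences $(A_p)$ and $M$. They assume that $M$ is strongly non-quasianalytic and that $A_p\subset M_p^\rho$ for some $0<\rho\le1$. Their symbols belong to Prangoski's class [Pr] and satisfy
$$|\partial^\alpha a(w)|\le Ch^{|\alpha|}A_{|\alpha|}\langle w\rangle^{-\rho|\alpha|}(1+|a(w)|),\qquad |a(w)|\le Ce^{M(m|x|)+M(m|\xi|)}.\tag{1.1}$$
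This holds for some $m$ and every $h$ in the Beurling case, and for some $h$ and every $m$ in the Roumieu case. They also require
$$|a(w)|\ge c\,e^{N(m_0|x|)+N(m_0|\xi|)}\quad\text{for large }|w|.\tag{1.2}$$
Here $N$ is admissible, with $M\subset N$ (Beurling) or $M\prec N$ (Roumieu). In their notation $N_p=\tilde M_p$, respectively $N_p=\tilde M_pk_1\cdots k_p/k_1^p$. The nonlinearity is
$$F[u]=\sum_{|\beta|\ge2}p_\beta u^{|\beta|},\qquad |\partial^\alpha p_\beta(x)|\le C_hh^{|\alpha|+|\beta|}\frac{A_{|\alpha|}}{N_{|\alpha|}}e^{N(h|x|)}\quad\text{for all }h>0.\tag{1.3}$$

Let $f\in\mathcal S^*$, and let $u\in H^s$, $s>d/2$, solve $a(x,D)u=f+F[u]$. They prove that $u$ decays like an element of $\mathcal S^*$. They bound its derivatives only in the larger class $\{N\}$, and conclude that $u\in\mathcal S^*$ only when the sum (1.3) is finite.

To my knowledge this is still the best result for semilinear equations of infinite order in these spaces. The related work [CPP0, PPV, As, CT] is linear.

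For operators of finite positive order, decay and Gevrey or analytic regularity were proved in [BL, BG, CGR1, CGR2, CN1, CN2]. The results of [CN1, CN2] concern polynomial nonlinearities with $k$ derivatives and solutions in $H^s$, $s>d/2+k$. They also give holomorphic extensions to sectors, which we do not study.

### 1.2. The main theorem

Fix an admissible $M$, the type $*$, and an admissible sequence $L$ of class $*$, which measures the regularity of symbols. In the Roumieu case $L=M=(p!)$ is allowed. Put $e_h(z)=E_L(h|z|)$, in any dimension.

A *weight* is a continuous function $\omega>0$ with $\omega(w+z)\le C_\varepsilon\omega(w)e_\varepsilon(z)$ for every $\varepsilon>0$. The class $S(\omega)$ consists of the smooth $a$ with
$$|\partial^\alpha a|\le C^{|\alpha|+1}L_{|\alpha|}\,\omega\quad\text{for all }\alpha .$$
We use the same terms for functions of $x$ alone.

For $a\in S(\omega)$, the operator $a(x,D)$ acts on $\mathcal G=\mathcal S^{\{L\}}$ and on $\mathcal G'$ (Section 3). Equations are understood in $\mathcal G'$. A *function* in $\mathcal G'$ means a measurable $v$ with $v/e_\varepsilon\in L^1$ for all $\varepsilon>0$.

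We study
$$Au=f+F(x,Pu)\tag{1.4}$$
under the following hypotheses.

**(A)** $A=a(x,D)$, where $a\in S(\omega)$ and $|a|\ge c\omega$ outside a compact set. For every $r>0$,
$$\min\Big\{\sup_{|z|\le r}|\nabla_xa(w+z)|,\ \sup_{|z|\le r}|\nabla_\xi a(w+z)|\Big\}=o(\omega(w))\quad\text{as }|w|\to\infty.\tag{1.5}$$

**(P)** $P=(P_1,\dots,P_J)$, where the $P_i$ have symbols in $S(\nu)$ for a weight $\nu\ge1$.

**(F)** $F:\mathbb R^d\times\mathbb C^J\to\mathbb C$ is smooth in the real sense, and $F(x,0)=0$. There is a weight $\mu(x)\ge1$ such that, for every $r$, the sequence
$$\max_{|\gamma|=p}\ \sup_{x\in\mathbb R^d,\,|\zeta|\le r}|\partial^\gamma_{x,\zeta}F(x,\zeta)|/\mu(x)$$
is of class $*$.

We write $F'$ for the real differential in $\zeta$, and put $\kappa(x,\xi)=\mu(x)\nu(x,\xi)/\omega(x,\xi)$.

**Theorem 1.** *Assume (A), (P), (F), and let $f\in\mathcal S^*$. Let $u\in\mathcal G'$ solve (1.4), with $Pu$ a function. Then $u\in\mathcal S^*$ in each of the following cases.*

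- **(I)** *$\kappa\to0$ at infinity, and $Pu\in L^\infty$.*
- **(II)** *$\kappa$ is bounded, $\kappa(0,\xi)\to0$ as $|\xi|\to\infty$, $F'(x,0)=o(\mu(x))$ as $|x|\to\infty$, and $Pu$ is bounded and tends to $0$ at infinity.*
- **(III)** *$\kappa$ decreases faster than every power of $\langle w\rangle$, and $\langle x\rangle^{-n}F(x,Pu)/\mu\in L^1$ for some $n$.*

**Corollary 2.** *Let $a$ satisfy the hypotheses of [CPP], and let $f\in\mathcal S^*$.*

*(a) Every bounded solution of $a(x,D)u=f+F[u]$, with $F$ any finite or infinite series (1.3), belongs to $\mathcal S^*$.*

*(b) There is $\delta>0$ such that, for every $k$ and every $F$ satisfying (F) with $\mu=E_N(\delta|x|)$, all solutions $u\in W^{k,\infty}$ of*
$$a(x,D)u=f+F\big(x,(\partial^\alpha u)_{|\alpha|\le k}\big)$$
*belong to $\mathcal S^*$. It even suffices that these derivatives are functions and that the integrability condition in (III) holds.*

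*(c) For bounded solutions with $k=0$ and $\mu=1$, condition (1.2) can be replaced by $|a|\to\infty$.*

The growth allowed in Theorem 1 is optimal, already for quadratic terms.

**Theorem 3.** *Assume (A), and put $\omega_0(x)=\omega(x,0)$. Suppose that $\omega_0\ge1$, that $\omega(x,\xi)\ge c\,\omega_0(x)$, and that $\omega(0,\xi)\to\infty$ as $|\xi|\to\infty$. Let $\mu\ge1$ be a weight. Consider $Au=f+p(x)u^2$ with $p\in S(\mu)$ and $f\in\mathcal S^*$.*

*(a) If $\mu/\omega_0\to0$, every bounded solution is in $\mathcal S^*$.*

*(b) If $\mu\asymp\omega_0$, every bounded solution tending to $0$ is in $\mathcal S^*$. However, $u=1$ is a solution for $f=0$ and some $p\in S(\mu)$.*

*(c) If $\mu/\omega_0\to\infty$, however slowly, then for $f=0$ and some $p\in S(\mu)$ there is a real-analytic solution with $u\to0$ and $u\ge c/\langle x\rangle$.*

**Examples.** With $L_p=p!$ and $\omega=a$, hypothesis (A) holds for
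$$e^{\langle w\rangle^\theta},\quad e^{\langle x\rangle^\theta+\langle\xi\rangle^\theta}\ \ (0<\theta<1),\qquad \langle w\rangle^m,\quad \langle x\rangle^n\langle\xi\rangle^m,\quad \log(e+|w|^2),\quad\log(e+|\xi|^2).$$
Nonlinearities satisfying (F) include $|u|^2u/(1+|u|^2)$ and $\sqrt{1+|\nabla u|^2}-1$.

The model example of [CPP] is $a=e^{\langle w\rangle^\theta}$ with $M_p=p!^s$. Their hypotheses force $1/(1-\theta)<s\le1/\theta$, hence $\theta<1/2$, and their coefficients are $O(e^{\varepsilon|x|^\theta})$ for every $\varepsilon>0$. Theorem 1 covers all $0<\theta<1$ and all $s\ge1$ ($s>1$ in the Beurling case). It allows coefficients of size $e^{\langle x\rangle^\theta}$, which is the threshold by Theorem 3.

### 1.3. Method

We construct a parametrix without asymptotic sums or cut-off symbols. The construction combines almost diagonalization by wave packets [GR, CNR] with limit operators [RRS]. It reduces (1.4) to an integral equation. For that equation we use Agmon's device of truncated weights, Meyer's linearization [Me], and majorants in the tradition of [Fr, K2]. The majorants are organized through partial sums, as in [BG, CGR1, CPP].

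## 2. Sequences and symbols

For admissible $M$, log-convexity of $M_p/p!$ gives
$$M_p\ge p!,\qquad \binom{p+q}{p}M_pM_q\le M_{p+q}.\tag{2.1}$$
Comparing power series, we obtain
$$E_M(s+t)\le E_M(s)E_M(t),\quad E_M(t)^2\le c_0E_M(2Ht),\quad e^{M(t)}\le E_M(t)\le\min\{2e^{M(2t)},e^t\}.\tag{2.2}$$
Also, $E_M$ grows faster than every polynomial. We therefore have the following rule, used throughout:
$$\text{given $h$ and $n$, the function $e_{h'}^n/e_h$ is bounded and integrable for small }h'>0.\tag{2.3}$$

If $L\subset M$, then $E_M(t)\le CE_L(Ct)$. If $L\prec M$, then $E_M(mt)\le C_{m,\varepsilon}E_L(\varepsilon t)$ for all $m,\varepsilon>0$. Products and quotients of weights are weights, and every weight satisfies $\omega(w+z)\le C\omega(w)e^{|z|}$.

**Lemma 4.** *(a) $S(\omega_1)S(\omega_2)\subset S(\omega_1\omega_2)$. If $q\in S(\omega)$ and $|q|\ge c\omega$, then $1/q\in S(1/\omega)$.*

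*(b) For every weight $\mu$ on $\mathbb R^d$ there is a real-analytic $\sigma\asymp1/\mu$ with $\sigma\in S(1/\mu)$ and $1/\sigma\in S(\mu)$.*

*Proof.* (a) The first claim is Leibniz' rule with (2.1). For the second, put $\beta_n=\max_{|\alpha|=n}\sup\omega|\partial^\alpha(1/q)|/L_n$. Differentiating $q\cdot(1/q)=1$ and using (2.1) gives $\beta_n\le\sum_{j=1}^nC^{j+1}\beta_{n-j}$. Hence $\beta_n$ grows at most geometrically.

(b) Put $\sigma(x)=\int e^{-(x-y)^2}\mu(y)^{-1}dy$. This function is entire, and $\sigma\asymp1/\mu$ on $\mathbb R^d$. On the complex unit polydisc about a real point $x$ it is bounded by $C/\mu(x)$. Apply Cauchy's inequalities and (a). ∎

The next lemma reduces Beurling estimates to Roumieu ones. It is a variant of [K3, Lemma 3.4] and of a lemma in [CPP].

**Lemma 5.** *If $M$ is admissible, $c_p\ge p!$ and $c\prec M$, then there is an admissible $M'$ with $c\subset M'\prec M$.*

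*Proof.* The positive sequences $q_p=M_p/(pM_{p-1})$ and $s_p=\inf_{n\ge p}(M_n/c_n)^{1/n}$, $p\geq 1$, are nondecreasing and tend to infinity. Define
$$r_1=1,\qquad r_{p+1}=\min\{s_{p+1}/s_1,\ r_pq_{p+1}/q_p\}.$$
Then $r_p$ and $q_p/r_p$ are nondecreasing. Moreover $r_p\to\infty$: either the first entry gives the minimum infinitely often, or $r_p/q_p$ is eventually constant.

Put $R_p=r_1\cdots r_p$ and $M'_p=M_p/R_p$. Then $M'_p/p!$ is log-convex. Since $R_{p+q}\ge R_pR_q$, the sequence $M'$ is admissible. Clearly $M'\prec M$, and $M'_p\ge M_p(s_1/s_p)^p\ge s_1^pc_p$ for $p\ge1$. ∎

## 3. Operators and a parametrix

### 3.1. Wave packets

Let $\varphi_z(t)=c_de^{it\cdot\eta}e^{-|t-y|^2/2}$, and define
$$\mathcal Wu(z)=\langle u,\varphi_z\rangle,\qquad \mathcal W^*U=\int U(z)\varphi_z\,dz.$$
The constant $c_d$ is chosen so that $\mathcal W$ is an isometry from $L^2(\mathbb R^d)$ into $L^2(\mathbb R^{2d})$. We write $\|\cdot\|_s$ for the $H^s$ norm and use the following standard facts (cf. [Gr, GZ]).

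**(W1)** For admissible $M$ and $u\in L^2$, the following are equivalent:

1. $u\in\mathcal S^{\{M\}}$;
2. $E_M(\delta|x|)u\in L^2$ and $E_M(\delta|\xi|)\hat u\in L^2$ for some $\delta>0$;
3. $|\mathcal Wu(z)|\le C/E_M(\delta|z|)$ for some $\delta>0$.

Moreover, $\mathcal W^*$ maps every function satisfying the bound in 3 into $\mathcal S^{\{M\}}$.

Indeed, 1 implies 2 by summing the series. Under 2, Cauchy–Schwarz and Plancherel bound $|\mathcal Wu(z)|$ by both $C/E_M(\delta|y|)$ and $C/E_M(\delta|\eta|)$, which gives 3. The remaining claims follow by differentiating under the integral, using
$$|\partial^\beta\varphi_z(t)|\le C^{|\beta|+1}(|\beta|!+|\eta|^{|\beta|})e^{-|t-y|^2/4}.\tag{3.1}$$

**(W2)** If $u\in\mathcal G'$, then $\mathcal Wu=O(e_\varepsilon)$ for every $\varepsilon>0$. The operator $\mathcal W^*$ maps functions of this growth into $\mathcal G'$, and $\mathcal W^*\mathcal W=I$ on $\mathcal G'$.

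**(W3)** The operator $\Pi=\mathcal W\mathcal W^*$ has a kernel of modulus $ce^{-|w-z|^2/4}$. Also $\|u\|_s\asymp\|\langle\eta\rangle^s\mathcal Wu\|_{L^2}$.

We identify kernels on $\mathbb R^{2d}\times\mathbb R^{2d}$ with integral operators. Let $\Psi(\omega)$ be the set of operators $T=\mathcal W^*k\mathcal W$ with $k$ measurable and
$$|k(w,z)|\le C\,\omega(z)/e_h(w-z)\quad\text{for some }C,h>0.\tag{3.2}$$
By (2.2) and (2.3), such operators and their transposes act continuously on $\mathcal G$. The same formula defines $T$ on $\mathcal G'$, and this is its extension by transposition. Put $k_T(w,z)=\langle T\varphi_z,\varphi_w\rangle$.

**Lemma 6.**

*(a) If $a\in S(\omega)$, then $a(x,D)\in\Psi(\omega)$.*

*(b) If $T\in\Psi(\omega)$, then $k_T$ satisfies (3.2) and $\mathcal WT=k_T\mathcal W$. Moreover $\Psi(\omega_1)\Psi(\omega_2)\subset\Psi(\omega_1\omega_2)$, with $k_{T_1T_2}=k_{T_1}\circ k_{T_2}$.*

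*(c) Let $T\in\Psi(\kappa)$ with $\kappa$ bounded. Then $T$ preserves $\mathcal S^{\{M\}}$ whenever $L\subset M$, and is bounded on every $H^s$. It is compact on $H^s$ if $\kappa\to0$ at infinity.*

*(d) If $T\in\Psi(1)$, its iterated commutators with $\partial_j$ satisfy $\|\operatorname{ad}_{\partial_j}^nT\|_{H^s\to H^s}\le C_s^{n+1}L_n$.*

*Proof.* (a) Write $k_a$ for $k_{a(x,D)}$. A change of variables gives
$$k_a(w,z)=c\,e^{ix\cdot(\eta-\xi)}\iint e^{it\cdot(\eta-\xi)+i\tau\cdot(x-y)}a(x+t,\eta+\tau)\Phi(t,\tau)\,dt\,d\tau,\tag{3.3}$$
where $\Phi=e^{it\cdot\tau-(|t|^2+|\tau|^2)/2}$. Cauchy's inequalities give $|\partial^\alpha\Phi|\le C^{|\alpha|+1}\alpha!\,e^{-(|t|^2+|\tau|^2)/4}$. Integration by parts therefore yields
$$|w-z|^p|k_a(w,z)|\le C^{p+1}L_p\,\omega(x,\eta).$$
Multiply by $h^p/L_p$, with $h$ small, and sum over $p$. Since $\omega(x,\eta)\le C_\varepsilon\omega(z)e_\varepsilon(w-z)$, we get (3.2) after decreasing $h$. By Fubini's theorem, $a(x,D)=\mathcal W^*k_a\mathcal W$ on $\mathcal G$.

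(b) Let $k_1,k_2$ satisfy (3.2) with weights $\omega_1,\omega_2$ and a common $h$. For small $h'$,
$$e_{h'}(w-z)\,|k_1\circ k_2(w,z)|\le C\omega_1(z)\omega_2(z)\int\frac{e_{h'}(z'-z)^2}{e_h(z'-z)}\,dz'\le C'\omega_1(z)\omega_2(z).$$
All claims follow, since $\Pi$ satisfies (3.2) with weight $1$, $\Pi\mathcal W=\mathcal W$, and $k_T=\Pi\circ k\circ\Pi$.

(c) The first claim follows from (W1) and (2.2), since $E_M(\delta|\cdot|)/e_h\in L^1$ for small $\delta$. The kernel $\langle\xi\rangle^sk_T(w,z)\langle\eta\rangle^{-s}$ satisfies (3.2) with weight $\kappa$, so it is bounded on $L^2$ by Schur's test. Its part with $|z|\le r$ is Hilbert–Schmidt, and the rest has norm at most $C\sup_{|z|>r}\kappa$. Now use (W3).

(d) Introduce the partial norms
$$X_\psi(x)=\|\mathcal W\psi(x,\cdot)\|_{L^2}=c\,\|e^{-|\cdot-x|^2/2}\psi\|_{L^2},\qquad \Xi_\psi(\xi)=\|\mathcal W\psi(\cdot,\xi)\|_{L^2}=c'\|e^{-|\cdot-\xi|^2/2}\hat\psi\|_{L^2}.$$
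Let $T\in\Psi(\kappa)$ with $\kappa$ bounded, and put $\bar\kappa(x)=\sup_\xi\kappa(x,\xi)$. For small $h$ we have $|k_T(w,z)|\le C\bar\kappa(y)e_h(x-y)^{-1}e_h(\xi-\eta)^{-1}$. The inequalities of Minkowski and Young give
$$X_{T\psi}\le C\,e_h^{-1}*(\bar\kappa X_\psi),\qquad \Xi_{T\psi}\le C\,e_h^{-1}*\Xi_\psi.\tag{3.4}$$

For $m\in\mathbb Z^d$ let $Q_m=1_{m+[0,1)^d}(D)$. We have $\|Q_m\psi\|_0\le C\Xi_\psi(m)$ and $\Xi_{Q_l\psi}(\eta)\le Ce^{-|\eta-l|^2/4}\|\psi\|_0$. Thus (3.4) gives $\|Q_mTQ_l\|\le C/e_h(m-l)$ on $L^2$.

If $Y=Q_mYQ_l$, then
$$[D_j,Y]=(m_j-l_j)Y+(D_j-m_j)Q_mY-YQ_l(D_j-l_j),$$
which has norm at most $(|m-l|+2)\|Y\|$. Hence, for small $h'$,
$$\|Q_m(\operatorname{ad}^n_{\partial_j}T)Q_l\|\le C\frac{(|m-l|+2)^n}{e_h(m-l)}\le\frac{C^{n+1}L_n}{e_{h'}(m-l)}.$$
Schur's test, with $\langle m\rangle^s\langle l\rangle^{-s}\le C\langle m-l\rangle^{|s|}$, finishes the proof. ∎

### 3.2. The parametrix

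**Proposition 7.** *Under (A) there is $B\in\Psi(1/\omega)$ such that $u-BAu\in\mathcal G$ for all $u\in\mathcal G'$.*

*Proof.* The function $|a|^2+e^{-|w|^2}$ belongs to $S(\omega^2)$ and is at least $c\omega^2$. By Lemma 4,
$$b=\bar a/(|a|^2+e^{-|w|^2})\in S(1/\omega).$$
Since $\omega\ge ce^{-|w|}$, we have $ab\to1$ at infinity. Put $R=b(x,D)A-I\in\Psi(1)$.

*Claim: $k_R(w,z)\to0$ as $|w|+|z|\to\infty$.*

Suppose not. By (3.2), there are $z_n$ with $|z_n|\to\infty$ and a convergent sequence $w_n\to w_\infty$ such that $|k_R(z_n+w_n,z_n)|\ge\varepsilon>0$. Put
$$a_n=a(z_n+\cdot)/\omega(z_n),\qquad b_n=\omega(z_n)\,b(z_n+\cdot).$$
Both are bounded by $Ce^{|\cdot|}$, uniformly in $n$. By Arzelà–Ascoli we may assume that $a_n\to a_\infty$ in $C^\infty_{\rm loc}$.

Since $|a|\asymp\omega$ near infinity, $|a_\infty|$ is a weight and $a_\infty\in S(|a_\infty|)$. Also $b_n\to b_\infty:=1/a_\infty\in S(1/|a_\infty|)$ pointwise.

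By (1.5), on each ball centred at $0$ one of $\nabla_xa_\infty$, $\nabla_\xi a_\infty$ vanishes identically. One of them does so on arbitrarily large balls. Thus $a_\infty$ depends only on $x$ or only on $\xi$. In either case $b_\infty(x,D)a_\infty(x,D)=I$.

Conjugating by the phase-space translation by $z_n$ gives
$$|k_R(z_n+w_n,z_n)|=\Big|\int k_{b_n}(w_n,z)k_{a_n}(z,0)\,dz-k_I(w_n,0)\Big|.$$
By (3.3), the integrand converges pointwise to $k_{b_\infty}(w_\infty,z)k_{a_\infty}(z,0)$. By (3.2) for $a$ and $b$, it is bounded by
$$C\frac{\omega(z_n)}{\omega(z_n+z)\,e_h(z)}\le C'\frac{e_{h'}(z)}{e_h(z)},$$
which is integrable for small $h'$. So the integral tends to $k_I(w_\infty,0)$, a contradiction. The claim is proved.

Now split $k_R=k_0+k_1$, where $k_0$ is the restriction of $k_R$ to $|w|+|z|\le r$. We have $|k_1(w,z)|\le\min\{\varepsilon_r,C/e_h(w-z)\}$, with $\varepsilon_r\to0$ as $r\to\infty$. Fix a small $h'$. By dominated convergence, we can choose $r$ so large that
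$$\sup_w\int|k_1(w,z)|\,e_{h'}(w-z)\,dz\le\tfrac12 .$$
By submultiplicativity of $e_{h'}$, the iterated kernels satisfy $|k_1^{\circ n}(w,z)|\le C2^{-n}/e_{h'}(w-z)$. Thus $\ell=\sum_{n\ge1}(-1)^nk_1^{\circ n}$ satisfies (3.2) with weight $1$, and $(I+\ell)(I+k_1)=I$ on functions with the growth in (W2).

Apply $\mathcal W^*(I+\ell)$ to the identity $\mathcal Wb(x,D)Au=(I+k_1)\mathcal Wu+k_0\mathcal Wu$. With $B=(I+\mathcal W^*\ell\mathcal W)\,b(x,D)\in\Psi(1/\omega)$, we get
$$BAu=u+\mathcal W^*(I+\ell)k_0\mathcal Wu.$$
The function $k_0\mathcal Wu$ is bounded and compactly supported. Hence the last term lies in $\mathcal G$ by (W1). ∎

## 4. A nonlinear integral equation

**Proposition 8.** *Let $L\subset M$. Let $K=(K_1,\dots,K_J)$ have entries in $\Psi(\kappa)$, let $g\in(\mathcal S^{\{M\}})^J$, and let $v\in L^\infty(\mathbb R^d;\mathbb C^J)$. Let $G(x,\zeta)$ be smooth, with $G(x,0)=0$ and with every derivative bounded on every set $\mathbb R^d\times\{|\zeta|\le r\}$. Suppose that*
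$$|\partial^\gamma G(x,\zeta)|\le C^{|\gamma|+1}M_{|\gamma|}\quad\text{for }|\zeta|\le\|v\|_{L^\infty},$$
*and that*
$$v=g+K\Gamma,\qquad\text{where }\Gamma(x)=G(x,v(x)).\tag{4.1}$$
*Assume one of the following:*

- *(I) $\kappa\to0$ at infinity;*
- *(II) $\kappa$ is bounded, and $\kappa(0,\xi)$, $G'(x,0)$ and $v(x)$ tend to $0$ at infinity.*

*Then $\Gamma\in\mathcal S^{\{M\}}$.*

*Proof.* We regard all Sobolev spaces as real Hilbert spaces.

In case (I) put $\chi_r=1$. In case (II) put $\chi_r=\chi(\cdot/r)$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball. In both cases $K\chi_r$ is compact on every $H^s$, by Lemma 6(c). For (II), write $K\chi_r=(K\langle x\rangle^{-1})(\langle x\rangle\chi_r)$. The first factor has entries in $\Psi(\kappa/\langle x\rangle)$. This weight tends to $0$, since $\kappa$ is bounded and $\kappa(x,\xi)\le Ce^{|x|}\kappa(0,\xi)$.

If $T$ is compact on $H^s$, then $\|T1_{|D|>r}\|\to0$ as $r\to\infty$. Consequently, for every $\varepsilon>0$,
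$$\|T\psi\|_s\le\varepsilon\|\psi\|_s+C_\varepsilon\|\psi\|_{s-1}.\tag{4.2}$$
We also use a standard consequence of interpolation: if a function tends to $0$ at infinity and has bounded derivatives of all orders, then all its derivatives tend to $0$.

**Step 1: decay.** We have $|\Gamma|\le\lambda|v|$ with $\lambda$ bounded, and in case (II) we may take $\lambda\to0$ at infinity. In case (I), $\bar\kappa\to0$. The function $X_v$ is bounded. So in both cases, for every $\varepsilon>0$,
$$\bar\kappa X_\Gamma\le\varepsilon X_v+C_\varepsilon e^{-|x|^2/4}.$$
By (3.4) and (4.1),
$$X_v\le X_g+C\,e_h^{-1}*\big(\varepsilon X_v+C_\varepsilon e^{-|\cdot|^2/4}\big).$$

Choose $\delta>0$ so that $E_M(\delta|\cdot|)X_g$ is bounded and $E_M(\delta|\cdot|)/e_h$ is integrable. The bounded functions $\theta_n(x)=\min\{n,E_M(\delta|x|)\}$ satisfy $\theta_n(x)\le\theta_n(y)E_M(\delta|x-y|)$. Hence
$$\sup\theta_nX_v\le C'_\varepsilon+C'\varepsilon\sup\theta_nX_v,$$
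where the constants do not depend on $n$, and $C'$ does not depend on $\varepsilon$. Take $\varepsilon=1/(2C')$ and let $n\to\infty$. This gives $X_v(x)\le C/E_M(\delta|x|)$.

Since $\|v\|_{L^2(B(x,1))}\le CX_v(x)$, we obtain, for a smaller $\delta$,
$$E_M(\delta|x|)v\in L^2,\qquad E_M(\delta|x|)\Gamma\in L^2.\tag{4.3}$$

**Step 2: $v\in H^1$.** Let $\tau_t$ be translation by $t$ in the variable $x_j$, and let $d_t=(\tau_t-I)/t$ for $0<t\le1$. We have $[\tau_t,K]=\int_0^t\tau_\theta[\partial_j,K]\tau_{t-\theta}\,d\theta$. By Lemma 6(d), the commutators $[d_t,K]$ are therefore uniformly bounded on $L^2$. Next,
$$d_t\Gamma=V_t\,d_tv+r_t,\qquad V_t=\int_0^1G'\big(x,(1-\theta)v+\theta\tau_tv\big)\,d\theta .$$
Here $|r_t|\le C|\tau_tv|$, because $\partial_{x_j}G(x,0)=0$. The $V_t$ are uniformly bounded, and in case (II) they tend to $0$ at infinity uniformly in $t$.

Apply $d_t$ to (4.1), split $K=K\chi_r+K(1-\chi_r)$, and use (4.2) together with $\|d_t\Gamma\|_{-1}\le\|\Gamma\|_0$. This gives
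$$\|d_tv\|_0\le C_{r,\varepsilon}+C\big(\varepsilon+\|(1-\chi_r)V_t\|_{L^\infty}\big)\|d_tv\|_0 .$$
For large $r$ and small $\varepsilon$ the last term can be absorbed. So $\|d_tv\|_0$ is bounded uniformly in $t$, and $v\in H^1$.

**Step 3: $v\in H^s$ for all $s$.** Let $\phi\in C_c^\infty$ be real, even and equal to $1$ near $0$. Put $S_{-1}=0$, and for $j\ge0$ put $S_j=\phi(2^{-j}D)$ and $\Delta_j=S_j-S_{j-1}$. Following Meyer, set
$$v_{j,\theta}=S_{j-1}v+\theta\Delta_jv,\qquad U_j=\int_0^1G'(x,v_{j,\theta})\,d\theta,\qquad \mathcal L\psi=\sum_{j\ge0}U_j\Delta_j\psi .$$
The series $\mathcal Lv$ telescopes. Since the $S_jv$ are uniformly bounded and converge to $v$ in $L^2$, we have $\mathcal Lv=\Gamma$.

For every $\beta$,
$$2^{-j|\beta|}|\partial^\beta v_{j,\theta}(x)|\le C_\beta\int\langle y\rangle^{-d-1}|v(x-2^{-j}y)|\,dy .$$
The right side is uniformly bounded. In case (II) it tends to $0$ as $|x|\to\infty$, uniformly in $j$, and so do all derivatives of $G'(x,0)$. By the chain rule,
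$$\sup_j2^{-j|\alpha|}|\partial^\alpha U_j(x)|\ \text{ is bounded, and tends to $0$ at infinity in case (II).}\tag{4.4}$$

Let $s\ge1$ be an integer, and let $\Lambda$ bound the quantities (4.4) for $|\alpha|\le s+1$. Bernstein's inequalities give
$$\|\Delta_k(U_j\Delta_j\psi)\|_0\le C\Lambda\min\{1,2^{(j-k)(s+1)}\}\|\Delta_j\psi\|_0 .$$
Thus $2^{ks}\|\Delta_k\mathcal L\psi\|_0\le C\Lambda\sum_j2^{-|j-k|}2^{js}\|\Delta_j\psi\|_0$, and so $\|\mathcal L\|_{H^s\to H^s}\le C_s\Lambda$.

The same estimate, applied to $(1-\chi_r)U_j$, shows that $\|(1-\chi_r)\mathcal L\|_{H^s\to H^s}\to0$. Hence $T=K\mathcal L$ is the norm limit of the operators $K\chi_r\mathcal L$, and is compact on $H^s$ for every integer $s\ge1$.

Let $\mathcal N_s$ be the kernel of $I-T$ on $H^s$, and let $\mathcal N_s^*\subset(H^s)'$ be the annihilator of its range. By Fredholm theory they have the same finite dimension. Since $H^s$ is dense in $H^1$, we have $\mathcal N_s\subset\mathcal N_1$ and $\mathcal N_1^*\subset\mathcal N_s^*$. Both inclusions must therefore be equalities.

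Now $g=(I-T)v$ lies in $H^s$ and is annihilated by $\mathcal N_1^*=\mathcal N_s^*$. So $g=(I-T)\tilde v$ for some $\tilde v\in H^s$. Then $v-\tilde v\in\mathcal N_1=\mathcal N_s$, and $v\in H^s$.

**Step 4: ultradifferentiable bounds.** By Step 3, $v$ is smooth and all its derivatives are bounded. Fix an integer $s>d/2$ and a coordinate $x_j$. Write $\|\cdot\|=\|\cdot\|_s$ and $\partial=\partial_j$. Put $V=G'(x,v(x))$. The operator $KV$ is the norm limit of $K\chi_rV$, so it is compact on $H^s$.

For $n\ge1$, Faà di Bruno's formula reads $\partial^n\Gamma=V\partial^nv+Z_n$, where
$$\frac{Z_n}{n!}={\sum}'\ \frac{(\partial_{x_j}^lD_\zeta^kG)(x,v)}{l!\,k!}\Big[\frac{\partial^{n_1}v}{n_1!},\dots,\frac{\partial^{n_k}v}{n_k!}\Big].$$
The sum runs over $l,k\ge0$ and $n_i\ge1$ with $l+n_1+\dots+n_k=n$ and $(l,k)\ne(0,1)$. In particular every $n_i\le n-1$. Put
$$b_n=\|\partial^nv\|/M_n,\qquad \gamma_n=\|\partial^n\Gamma\|/M_n,\qquad c_n=\|Z_n\|/M_n .$$

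The components of $(\partial_{x_j}^lD_\zeta^kG)(x,v(x))$ have $C_b^s$ norm at most $C^{l+k+1}M_{l+k+s}\le \tilde C^{l+k+1}M_{l+k}$. For $k=0$ the $H^s$ norm obeys a bound of the same form, because
$$(\partial_{x_j}^lG)(x,v)=\int_0^1(\partial_{x_j}^lG')(x,\theta v)\,v\,d\theta .$$

Put $m_p=M_p/p!$. Log-convexity and $m_1=1$ give $m_pm_q\le m_{p+q-1}$ for $p,q\ge1$. Therefore
$$m_{l+k}\,m_{n_1}\cdots m_{n_k}\le m_n .$$
The space $H^s$ is an algebra and a $C_b^s$-module, and $M_{l+k}\le2^{l+k}\,l!\,k!\,m_{l+k}$. We conclude that
$$c_n\le{\sum}'C_1^{l+k+1}b_{n_1}\cdots b_{n_k}.\tag{4.5}$$

Differentiating (4.1) gives
$$\partial^nv=\partial^ng+KV\partial^nv+KZ_n+\sum_{l=1}^n\binom nl(\operatorname{ad}_\partial^lK)\,\partial^{n-l}\Gamma .$$
By (4.2), $\|KV\partial^nv\|\le\frac12\|\partial^nv\|+C\|\partial^{n-1}v\|$, with $C$ independent of $n$. Using Lemma 6(d), $L\subset M$ and (2.1), we obtain, for $n\ge1$,
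$$b_n\le C_2^{n+1}+C_2b_{n-1}+C_2c_n+\sum_{l=1}^nC_2^{l+1}\gamma_{n-l},\qquad \gamma_n\le C_2b_n+c_n.\tag{4.6}$$

Let $Y_q=\sum_{n=1}^qb_nt^n$, with $Y_0=0$. Suppose that $C_1t$, $C_2t$ and $C_1Y_{q-1}$ are all at most $1/2$. Then (4.5) gives
$$\sum_{n=1}^qc_nt^n\le C_1\sum_{(l,k)\ne(0,0),(0,1)}(C_1t)^l(C_1Y_{q-1})^k\le4C_1^2t+2C_1^3Y_{q-1}^2 .$$
The second inequality of (4.6) then gives $\sum_{n=0}^q\gamma_nt^n\le C_3$, and the first gives
$$Y_q\le C_4\,(t+Y_{q-1}^2).$$
The constants $C_3$ and $C_4$ do not depend on $q$ or $t$.

Fix $t>0$ so small that $C_1t$, $C_2t$ and $2C_1C_4t$ are at most $1/2$, and $(2C_4t)^2\le t$. By induction, $Y_q\le2C_4t$ for all $q$. Hence $\|\partial_j^n\Gamma\|\le C_3t^{-n}M_n$ for all $n$.

Such a bound holds for each $j$, so $E_M(\delta|\xi|)\hat\Gamma\in L^2$ for small $\delta$. Together with (4.3) and (W1), this proves $\Gamma\in\mathcal S^{\{M\}}$. ∎

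## 5. Proof of Theorem 1

Take $B$ from Proposition 7 and $\sigma\asymp1/\mu$ from Lemma 4. Put
$$G=\sigma F,\qquad v=Pu,\qquad \Gamma=G(\cdot,v),\qquad u_0=u-BAu\in\mathcal G .$$
By Leibniz' rule, $G$ satisfies (F) with weight $1$. Equation (1.4) gives
$$u=u_0+Bf+B\sigma^{-1}\Gamma.\tag{5.1}$$
Applying $P$, we get $v=g+K\Gamma$, where $g=Pu_0+PBf$ and $K=PB\sigma^{-1}$.

By Lemma 6, the entries of $K$ lie in $\Psi(\kappa)$. Since $\mu,\nu\ge1$ and $\kappa$ is bounded, the operators $B$, $P_iB$ and $B\sigma^{-1}$ lie in $\Psi(1)$. In particular $g\in(\mathcal S^{\{M\}})^J$.

*Case (III) reduces to case (I).* Here $|\mathcal W\Gamma(z)|\le C\langle z\rangle^n$. Since $\kappa$ decreases rapidly, (3.2) gives $\mathcal WK\Gamma\in L^1$. So $K\Gamma$ is bounded, and hence so is $v$.

*Cases (I) and (II), Roumieu type.* Proposition 8 gives $\Gamma\in\mathcal S^{\{M\}}$. Then (5.1) and Lemma 6(c) give $u\in\mathcal S^{\{M\}}$.

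*Cases (I) and (II), Beurling type.* Apply Lemma 5 to
$$c_p=L_p+\max_{|\alpha|+|\beta|=p}\|x^\alpha\partial^\beta f\|_{L^\infty}+\max_{|\gamma|=p}\ \sup_{x,\ |\zeta|\le\|v\|_{L^\infty}}|\partial^\gamma G(x,\zeta)|.$$
It gives an admissible $M'$ with $c\subset M'\prec M$. The Roumieu argument applies with $M'$ in place of $M$. Therefore $u\in\mathcal S^{\{M'\}}\subset\mathcal S^{(M)}$. ∎

## 6. Proof of Corollary 2

Put $\omega=1+|a|$. Then $|a|\ge c\omega$ near infinity, and (1.5) follows from (1.1). We must find $L$ of class $*$ such that $\omega$ is a weight and $a\in S(\omega)$. Write $E_A$ for the series attached to $(A_p)$. We claim that
$$\omega(w+z)\le C_m\,\omega(w)\,E_A(C'm^\rho|z|),\tag{6.1}$$
where $m$ is as in (1.1) and $C'$ is independent of $m$.

By (1.1), $\log\omega$ is locally Lipschitz, with $|\nabla\log\omega|\le C\langle w\rangle^{-\rho}$. This proves (6.1) when $|z|\le\langle w\rangle^\rho/2$.

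Otherwise $|w+z|\le2(2|z|)^{1/\rho}$. The relation $A_p\subset M_p^\rho$ gives $e^{\rho M(t)}\le CE_A(Ct^\rho)$. Hence
$$\omega(w+z)\le C_me^{2M(m|w+z|)}\le C'_mE_A(Cm^\rho|z|)^{2/\rho}.$$
Now (6.1) follows from (2.2) and $\omega\ge1$.

In the Roumieu case $m$ is arbitrary, so $L_p=A_p$ works.

In the Beurling case, non-quasianalyticity gives $p!\prec A_p$ [K1, Lemma 4.1]. Apply Lemma 5 to
$$c_p=p!+\max_{|\alpha|=p}\sup|\partial^\alpha a|/\omega,$$
with $(A_p)$ in place of $M$. We get an admissible $L\prec(A_p)$ with $a\in S(\omega)$. By (6.1), $\omega$ is a weight for this $L$.

In both cases $L$ is of class $*$ and $L\prec N$, so (A) holds. Moreover $\mathcal G\subset\mathcal S^*$ continuously, and $a(x,D)$ is extended to both duals by transposition. Thus a solution in $\mathcal S^{*\prime}$ is a solution in $\mathcal G'$. So far we have used (1.2) only to bound $|a|$ from below near infinity. Part (c) therefore follows from case (I), with $P=I$.

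For (b), the function $\mu=E_N(\delta|x|)$ is a weight, by (2.2) and $L\prec N$. Take $P=(\partial^\alpha)_{|\alpha|\le k}$ and $\nu=\langle\xi\rangle^k$. Choose $\delta$ so small that $E_N(\delta t)^2\le Ce^{N(m_0t)}$. By (1.2),
$$\kappa\le C\langle\xi\rangle^k\,E_N(\delta|x|)^{-1}E_N(\delta|\xi|)^{-2}.$$
This decreases rapidly, so case (III) applies.

For (a), the function $F(x,\zeta)=\sum p_\beta(x)\zeta^{|\beta|}$ is entire in $\zeta$. For every $r$ and $h$, (1.3) gives $|\partial_x^\alpha F(x,\zeta)|\le C_{r,h}h^{|\alpha|}A_{|\alpha|}\mu(x)$ on $|\zeta|\le r$. Cauchy's inequalities on discs of radius $1/h$ then give
$$|\partial_x^\alpha\partial_\zeta^\gamma F|\le C'_{r,h}h^{|\alpha|+|\gamma|}A_{|\alpha|}\,|\gamma|!\,\mu\le C'_{r,h}h^{|\alpha|+|\gamma|}A_{|\alpha|+|\gamma|}\,\mu .$$
So (F) holds, and (a) is a special case of (b). ∎

## 7. Sharpness

### Proof of Theorem 3

The positive statements in (a) and (b) are cases (I) and (II) of Theorem 1, with $P=I$. Indeed, $\kappa\le C\mu/\omega_0$, and $\kappa\to0$ as $|\xi|\to\infty$, locally uniformly in $x$.

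For the counterexamples we first show that, for every weight $\lambda$ on $\mathbb R^d$,
$$u\in S(\lambda)\ \Longrightarrow\ Au\in S(\omega_0\lambda).\tag{7.1}$$
Integration by parts gives $|\mathcal Wu(y,\eta)|\le C\lambda(y)/e_h(\eta)$. We also have $\omega(y,\eta)\le C_\varepsilon\omega_0(y)e_\varepsilon(\eta)$. By (3.2) and (2.3),
$$|\mathcal WAu(x,\xi)|\le C\,\omega_0(x)\lambda(x)/e_{h'}(\xi).$$
Differentiating $Au=\mathcal W^*\mathcal WAu$ under the integral and using (3.1) proves (7.1).

For (b), take $p=A1$, which lies in $S(\omega_0)=S(\mu)$.

For (c), put
$$\theta(x)=\inf_y\big(\mu(y)/\omega_0(y)+|x-y|\big).$$
This function is $1$-Lipschitz and bounded below by a positive constant, so it is a weight. It tends to infinity and satisfies $\theta\le\min\{\mu/\omega_0,\,C\langle x\rangle\}$.

Lemma 4 gives a real-analytic $u\asymp1/\theta$ with $u\in S(1/\theta)$ and $1/u\in S(\theta)$. By (7.1),
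$$p:=(Au)/u^2\in S(\omega_0\theta)\subset S(\mu).$$
Then $Au=pu^2$, $u\to0$ and $u\ge c/\langle x\rangle$. ∎

### The remaining hypotheses

1. **The condition $F'(x,0)=o(\mu)$ in (II) cannot be dropped.** In the setting of Theorem 3, take $u\asymp1/\langle x\rangle$ from Lemma 4. It solves $Au=pu$, where $p=Au/u\in S(\omega_0)$ by (7.1).

2. **The condition $\kappa(0,\xi)\to0$ cannot be dropped.** The non-smooth function $u=1-(1-e^{-|x|^2})^{1/3}$ solves $3u=e^{-|x|^2}+3u^2-u^3$. All other hypotheses of (II) hold, with $A=3I$.

3. **The analytic Roumieu class is the endpoint.** In dimension one, for $c>\sqrt{\pi/2}$, the bounded function
$$u(x)=e^{-x^2/2}\Big/\Big(c+\int_0^xe^{-t^2/2}dt\Big)$$
solves $u'+xu=-u^2$. Theorem 1 applies with $a=x+i\xi$ and gives $u\in\mathcal S^{\{p!\}}$. By Picard's theorem, $u$ has a complex pole for all but at most one $c$. So the conclusion fails for $\mathcal S^{(p!)}$ and for $\mathcal S^{\{p!^s\}}$ with $s<1$, whose elements are entire. This kind of obstruction is known; see [CGR1, CN2].
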